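\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\vdiv}{div}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\pa}{\partial}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\title[A short proof for a linear cascade model]{A short pathwise proof that a linear cascade model generates fractional Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apolin\'ario, Beck, Chevillard, Gallagher and Grande modeled the turbulent cascade by a randomly forced transport equation in wavenumber space. They showed that its solution is smooth at finite times and tends to a fractional Gaussian field, up to a smooth correction of the covariance. We give a short proof of this theorem. The unforced equation has explicit plane wave solutions. Expanding the noise in Hermite functions, we build the forced solution from these waves as an absolutely convergent series. One estimate on the series gives existence and all the finite time regularity, path by path. One pointwise bound on the energy spectrum then gives the limit and its H\"older regularity, with convergence in law in the space of continuous functions.
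\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

In a turbulent fluid, energy supplied at large scales travels to small ones. As the viscosity vanishes, the velocity is expected to keep only a H\"older regularity of order about $1/3$ \cite{Frisch}. Linear dynamics can imitate this behavior. Mattingly, Suidan and Vanden-Eijnden \cite{MSV} found a cascade in a linear shell model, and Colin de Verdi\`ere and Saint-Raymond \cite{CSR} found one for waves governed by an operator of degree $0$. Apolin\'ario, Chevillard and Mourrat \cite{ACM} then produced complex fractional fields on the line by a transport in the Fourier variable.

A real and isotropic model in any dimension $d\geq1$ was introduced by Apolin\'ario, Beck, Chevillard, Gallagher and Grande \cite{ABCGG}. Given $c,\kappa>0$ and $H\in\R$, it reads
\begin{equation}\label{eq:model}
\begin{cases}
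\pa_t \widehat u+c\,\vdiv_k\Big(\dfrac{k}{|k|}\,\widehat u\Big)+c\,\dfrac{H+\frac12}{|k|}\,\widehat u=\widehat f, & t>0,\ |k|>\kappa,\\[2mm]
\widehat u=0, & t>0,\ |k|\leq\kappa,\\
\widehat u|_{t=0}=0,
\end{cases}
\end{equation}
with a force $f(t,x)=\int_{\R^d}\varphi(x-y)\,dW(t,y)$ built from a real space-time white noise $W$. This force does not decay in space, so $\widehat f$ and $\widehat u$ are not functions and \eqref{eq:model} has to be interpreted. The rigorous analysis is carried out in \cite[Section 4]{ABCGG}. We know of no other proof; the later numerical study \cite{BBCGR} refers to this one. Our purpose is to replace it by a shorter and more elementary argument.

\subsection{Main results}

Throughout, $\varphi\in\Sc(\R^d)$ is real and radial, and $\widehat\varphi(k)=0$ for $|k|<\kappa$. We write $|\widehat\varphi(k)|^2=\psi(|k|)$ and set
\begin{equation}\label{eq:Psi}
\Psi(r):=\frac1c\int_{\max(r,\kappa)}^\infty s^{2H+d}\,\psi(s)\,ds\quad(r\in\R),\qquad C(d,H):=\Psi(0).
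\end{equation}
The following is the main theorem of \cite{ABCGG}, in its detailed form (Theorems 1.1 and 4.4 there; all our references are to the arXiv version).

\begin{thm}\label{thm:main}
Let $H\in(0,1)$.
\begin{enumerate}[(i)]
\item Problem \eqref{eq:model} has a unique weak solution in physical space, in the sense of Definition~\ref{def:weak}. It is almost surely continuous in time with values in $\Sc'(\R^d)$, and
\begin{equation}\label{eq:solution}
u(t,x)=\int_0^t\int_{\R^d}e^{-(t-s)A}[\tau_y\varphi](x)\,dW(s,y),
\end{equation}
where $\tau_y\varphi=\varphi(\cdot-y)$ and $e^{-tA}$ is given by \eqref{eq:semigroup}.
\item The field $u$ is centered Gaussian with finite variance. Almost surely, it is smooth in $x$ at all times, and $u$ and all its $x$-derivatives are $\alpha$-H\"older continuous in $t$ for every $\alpha\in(0,1/2)$.
\item As $t\to\infty$, $u(t,\cdot)$ converges in law in $C(\R^d)$ to a centered Gaussian field $u_\infty$. Its paths are almost surely $\alpha$-H\"older continuous for every $\alpha\in(0,H)$.
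\item For all $x_1,x_2\in\R^d$,
\begin{align*}
\E[u_\infty(x_1)u_\infty(x_2)]&=\lim_{t\to\infty}\E[u(t,x_1)u(t,x_2)]\\
&=C(d,H)\,\mathcal K_H(x_1-x_2)-(\mathcal K_H*\mathcal J_H)(x_1-x_2),
\end{align*}
where $\mathcal K_H:=\Fc^{-1}\big[\chi_{|k|>\kappa}|k|^{-(2H+d)}\big]$ and $\mathcal J_H:=\Fc^{-1}\big[\Psi(|k|)\big]\in\Sc(\R^d)$.
\end{enumerate}
\end{thm}

\begin{rk}
The convergence in (iii) is stronger than the convergence of finite-dimensional distributions obtained in \cite{ABCGG}. We also adjust two details of the original statement. First, we allow test functions whose Fourier transform does not vanish on the sphere $|k|=\kappa$. Our solution satisfies the original definition as well, but uniqueness is false without these test functions (Remark~\ref{rk:boundary}). Second, \cite[Theorem 4.4]{ABCGG} includes a factor $\chi_{|k|>\kappa}$ in $\widehat{\mathcal J}_H$. Dropping it leaves $\mathcal K_H*\mathcal J_H$ unchanged and makes $\mathcal J_H$ a Schwartz function, as asserted in \cite[Theorem 1.1]{ABCGG}.
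\end{rk}

The proof in \cite{ABCGG} realizes the generator as an unbounded operator with a trace condition, and estimates its Green function in each of two variables. It then bounds the moments of the increments of every derivative of $u$, and checks the equation by exchanging stochastic and Lebesgue integrals. The limit is constructed from a time-reversed process, and its increments are estimated by splitting the frequencies. We replace these steps by three observations.
\begin{itemize}
\item In physical space the generator is $c\,(H+\frac12-x\cdot\nabla)\,|D|^{-1}$, where $|D|^{-1}$ has symbol $1/|k|$. This operator acts on tempered distributions with no frequencies below $\kappa$, so no domain or trace is needed. Plane waves solve the unforced equation exactly.
\item In the Hermite basis, \eqref{eq:solution} becomes an absolutely convergent series of Riemann integrals of Brownian paths. Smoothness in $x$, regularity in $t$ and the equation all follow by term-by-term differentiation, from the single bound \eqref{eq:bound}.
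\item At all times the energy spectrum lies below $C(d,H)|k|^{-(2H+d)}$. By scaling, the increments of $u(t)$ are dominated in $L^2$ by those of a fractional Brownian field, uniformly in $t$. This gives the existence and the regularity of the limit together.
\end{itemize}

From \cite{ABCGG} we keep the formula for the Green function, the idea of proving uniqueness by duality, and the computation of the covariance by Plancherel's theorem. All three are derived below, and no result of that paper is assumed. The other ingredients are classical. Plane waves with a moving wave vector go back to Kelvin \cite{Kelvin}, and Hermite expansions are a standard tool for $\Sc'$-valued Wiener processes \cite{Ito}. Defining a Wiener integral by parts is due to Paley, Wiener and Zygmund \cite{PWZ}; see \cite{PV} for its use in stochastic evolution equations. The scaling argument is the usual one for fractional Brownian motion, and is used for the limiting structure function in \cite{ACM}.

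\subsection{Outline}

Section~\ref{sec:waves} is deterministic: it describes the plane waves and proves the bound \eqref{eq:bound}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and ends with the case $H\leq0$. The exponent $H$ may be any real number until Step 2 of Section~\ref{sec:corr}.

\subsection{Notation}

We write $\Sc=\Sc(\R^d)$, $\widehat g(k)=\Fc g(k)=\int e^{-2\pi ik\cdot x}g(x)\,dx$, and $\langle\cdot,\cdot\rangle$ for the bilinear pairing of $\Sc'$ with $\Sc$. We set
\[
\gamma:=H+\tfrac12,\qquad \omega:=k/|k|,\qquad \pa_{|k|}:=\omega\cdot\nabla_k .
\]
For $d=1$ the unit sphere carries the counting measure. H\"older continuity is meant on compact sets, and $C(\R^d)$ has the topology of locally uniform convergence. The Wiener integral $\Phi\mapsto\iint\Phi\,dW$ is a linear isometry from $L^2((0,\infty)\times\R^d)$ to a space of centered Gaussian variables.

The {\bf Hermite functions} $h_n\in\Sc$, $n\in\{0,1,\dots\}^d$, form a real orthonormal basis of $L^2(\R^d)$, and $(|y|^2-\Delta)h_n=(2|n|+d)h_n$ with $|n|=n_1+\dots+n_d$. Put $a_n:=(2|n|+d)^{-d-1}$. Then $\sum_na_n<\infty$, and integration by parts gives
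\begin{equation}\label{eq:hermite}
|\langle g,h_n\rangle|\leq a_n\norm{(|y|^2-\Delta)^{d+1}g}_{L^2},\qquad g\in\Sc.
\end{equation}

\section{Transport in wavenumber space: plane waves}\label{sec:waves}

\subsection{The equation in physical space}

Let $\Sc'_\kappa$ be the closed subspace of $\Sc'$ that annihilates every $g\in\Sc$ with $\widehat g$ supported in $\{|k|\leq\kappa\}$. Fix a smooth radial function $\theta$ that vanishes near $0$ and equals $1$ for $|k|\geq\kappa/2$. Let $\Lambda$ be the Fourier multiplier with symbol $\theta(k)/|k|$, and set
\[
A:=c\,(\gamma-x\cdot\nabla)\,\Lambda .
\]
This operator and its transpose $A^*$ are continuous on $\Sc$ and on $\Sc'$. Since $\Fc[x\cdot\nabla v]=-\vdiv_k(k\,\widehat v)$, we have
\begin{equation}\label{eq:A}
\widehat{Au}=c\,\vdiv_k(\omega\,\theta\,\widehat u)+\frac{c\gamma}{|k|}\,\theta\,\widehat u,
\qquad
\widehat{A^*g}=c\,\theta\,\Big(\frac{\gamma}{|k|}-\pa_{|k|}\Big)\widehat g .
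\end{equation}
If $u\in\Sc'_\kappa$, then $\theta\,\widehat u=\widehat u$, so $Au$ does not depend on $\theta$. Problem \eqref{eq:model} thus becomes
\begin{equation}\label{eq:physical}
\pa_tu+Au=f,\qquad u(t)\in\Sc'_\kappa,\qquad u(0)=0 .
\end{equation}

\subsection{Explicit solutions}

For $|k|\geq\kappa$ and $t\geq0$, consider the plane wave
\[
e_k(t,x):=\Big(\frac{|k|}{p}\Big)^{\gamma}e^{2\pi i\,p\,\omega\cdot x},\qquad p=|k|+ct .
\]
It belongs to $\Sc'_\kappa$ and satisfies $\Lambda e_k=e_k/p$. Hence
\begin{equation}\label{eq:wave}
Ae_k=c\,\Big(\frac\gamma p-2\pi i\,\omega\cdot x\Big)e_k=-\pa_te_k .
\end{equation}
For $\phi\in\Sc$ with $\widehat\phi=0$ on $\{|k|<\kappa\}$, we define
\begin{equation}\label{eq:semigroup}
e^{-tA}\phi\,(x):=\int_{|k|\geq\kappa}\widehat\phi(k)\,e_k(t,x)\,dk .
\end{equation}
In polar coordinates, the Fourier transform of this function is seen to be
\[
\chi_{|k|>\kappa+ct}\,\Big(1-\frac{ct}{|k|}\Big)^{H+d-\frac12}\,\widehat\phi(k-ct\,\omega),
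\]
so \eqref{eq:semigroup} is the semigroup of \cite{ABCGG}. Set
\[
G(t,x,y):=e^{-tA}[\tau_y\varphi](x),\qquad V_n(t,x):=e^{-tA}[\varphi*h_n](x).
\]
Both are real, because $e_{-k}=\overline{e_k}$. By definition, $G(t,x,\cdot)$ is the Fourier transform of $k\mapsto\widehat\varphi(k)e_k(t,x)$. Therefore $V_n(t,x)=\langle G(t,x,\cdot),h_n\rangle$.

\begin{lem}\label{lem:V}
The functions $V_n$ are smooth on $[0,\infty)\times\R^d$ and satisfy
\[
V_n(0)=\varphi*h_n,\qquad V_n(t)\in\Sc'_\kappa,\qquad \pa_tV_n+AV_n=0 .
\]
For each derivative $\pa=\pa_t^j\pa_x^\mu$ there are constants $C,M$, independent of $n$, such that
\begin{equation}\label{eq:bound}
|\pa V_n(t,x)|\leq C\,a_n\,(1+t+|x|)^M .
\end{equation}
\end{lem}

\begin{proof}
For $|k|\geq\kappa$ and $t\geq0$, every derivative of $e_k(t,x)$ in $(t,x,k)$ is bounded by a polynomial in $t,|x|,|k|$. We may therefore differentiate \eqref{eq:semigroup} under the integral, and pair it with a Schwartz function under the integral. The first assertions then follow from those for $e_k$, in particular \eqref{eq:wave}.

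Since $\widehat\varphi\in\Sc$ vanishes for $|k|<\kappa$, the same bounds show that each Schwartz seminorm of $k\mapsto\widehat\varphi(k)\,\pa e_k(t,x)$ grows at most polynomially in $t$ and $|x|$. This remains true for its Fourier transform $\pa G(t,x,\cdot)$. Applying \eqref{eq:hermite} to that function gives \eqref{eq:bound}.
\end{proof}

\section{Fractional Gaussian fields: proof of the theorem}\label{sec:proof}

\begin{defn}\label{def:weak}
A process $(u(t))_{t\geq0}$ with values in $\Sc'_\kappa$ and $u(0)=0$ is a \emph{weak solution} of \eqref{eq:physical} if, for each $t>0$ and $g\in C^\infty([0,t],\Sc)$, almost surely
\begin{multline}\label{eq:weak}
\langle u(t),g(t)\rangle+\int_0^t\langle u(s),(-\pa_s+A^*)g(s)\rangle\,ds\\
=\int_0^t\int_{\R^d}\langle\tau_y\varphi,g(s)\rangle\,dW(s,y).
\end{multline}
\end{defn}

\begin{rk}\label{rk:boundary}
This is \cite[Definition 4.3]{ABCGG} with more test functions. As printed, that definition only involves functions $g$ with $\widehat g=0$ on the sphere $|k|=\kappa$, and these cannot detect the boundary condition. Indeed, take a real nonzero $\eta\in C_c^\infty((0,\infty))$ and define $z$ by
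\[
\widehat z(t,k)=\chi_{|k|>\kappa}\,|k|^{-(H+d-\frac12)}\,\eta(\kappa+ct-|k|).
\]
Then $z\in C([0,\infty),L^2)$, $z(0)=0$, and $\widehat z$ solves the unforced transport equation in $\{|k|>\kappa\}$. Integration by parts shows that the left side of \eqref{eq:weak} for $z$ is a constant multiple of $\int_0^t\eta(cs)\int_{|k|=\kappa}\widehat g(s,k)\,d\sigma\,ds$. So $u+z$ satisfies the printed definition whenever $u$ does, although $\widehat z$ violates the boundary condition. The uniqueness argument of \cite{ABCGG} itself uses test functions that need not vanish on the sphere, so we take Definition~\ref{def:weak} to be the intended one.
\end{rk}

\subsection{Well-posedness}

\subsubsection{Uniqueness}

Fix $t>0$ and $g_0$ with $\widehat{g_0}\in C_c^\infty(\R^d)$. For $0\leq s\leq t$, let
\[
\widehat g(s,k):=\theta(k)\,\Big(\frac{|k|}{|k|+c(t-s)}\Big)^{\gamma}\,\widehat{g_0}\big(k+c(t-s)\,\omega\big).
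\]
This function is smooth and compactly supported on $[0,t]\times\R^d$, so $g$ is a test function. In the region $|k|>\kappa/2$, it equals $|k|^\gamma$ times a function of $\omega$ and $|k|-cs$. By \eqref{eq:A}, the Fourier transform of $(-\pa_s+A^*)g$ vanishes there, and so does that of $g(t)-g_0$. Both functions are thus annihilated by $\Sc'_\kappa$.

For any weak solution, the left side of \eqref{eq:weak} therefore equals $\langle u(t),g_0\rangle$, while the right side does not depend on $u$. A countable family of such $g_0$ is dense in $\Sc$. Hence two weak solutions agree almost surely at each time, and they are indistinguishable if they are continuous in time.

\subsubsection{Existence of a weak solution}

\

{\bf Step 1. Expansion of the noise.} The processes $B_n(t):=\int_0^t\int h_n(y)\,dW(s,y)$ are standard Brownian motions, which we take continuous. For $\alpha<1/2$ and $T<\infty$, the H\"older norm $\norm{B_n}_{C^\alpha([0,T])}$ has a finite expectation \cite[Chapter I, Theorem 2.1]{RY}, which does not depend on $n$. Since $\sum a_n<\infty$, there is an event $\Omega_0$ of probability one on which
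\begin{equation}\label{eq:N}
N_{\alpha,T}:=\sum_na_n\norm{B_n}_{C^\alpha([0,T])}<\infty\qquad\text{for all }\alpha\in(0,\tfrac12),\ T<\infty .
\end{equation}
Let $\Phi\in L^2((0,t)\times\R^d)$ have coefficients $\Phi_n(s):=\langle\Phi(s),h_n\rangle$ in $C^1([0,t])$. Expanding $\Phi$ in the basis $(h_n)$ and integrating each $\int_0^t\Phi_n\,dB_n$ by parts, we get
\begin{equation}\label{eq:parts}
\int_0^t\int_{\R^d}\Phi\,dW=\sum_n\Big(\Phi_n(t)B_n(t)-\int_0^t\Phi_n'(s)B_n(s)\,ds\Big)
\end{equation}
in mean square. We apply this to $\Phi(s,y)=G(t-s,x,y)$, for which $\Phi_n(s)=V_n(t-s,x)$. It shows that the field \eqref{eq:solution} has the version $u=F+v$, where
\begin{equation}\label{eq:series}
F(t):=\sum_nB_n(t)\,V_n(0),\qquad v(t):=\sum_n\int_0^tB_n(s)\,\pa_tV_n(t-s)\,ds .
\end{equation}
From now on we work with this version, on $\Omega_0$.

{\bf Step 2. Regularity.} By \eqref{eq:bound} and \eqref{eq:N}, both series in \eqref{eq:series} can be differentiated term by term any number of times in $x$, and the second one also once in $t$. Indeed, each resulting series converges absolutely and uniformly on $[0,T]\times\R^d$ after division by a power of $1+|x|$. Thus $u$ is smooth in $x$, and each $\pa_x^\mu v$ is $C^1$ in $t$. The same bounds give, for $t,t'\leq T$,
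\[
|\pa_x^\mu u(t,x)-\pa_x^\mu u(t',x)|\leq C_{\mu,T}\,N_{\alpha,T}\,(1+|x|)^{M}\,|t-t'|^\alpha .
\]
This proves the path properties in (ii) and the continuity in $\Sc'$. As $u(0)=0$ and $u$ is linear in $(B_n)$, it also shows that $u$ depends continuously on the driving paths. Finally, $u$ is centered Gaussian with finite variance by \eqref{eq:solution}.

{\bf Step 3. The equation.} The series above converge in $\Sc'$, where $\Sc'_\kappa$ is closed and $A$ is continuous. Hence Lemma~\ref{lem:V} gives $u(t)\in\Sc'_\kappa$ and
\[
\pa_tv=\sum_n\Big(B_n(t)\,\pa_tV_n(0)+\int_0^tB_n(s)\,\pa_t^2V_n(t-s)\,ds\Big)=-Au .
\]
For a test function $g$, it follows that $\frac{d}{ds}\langle v,g\rangle=-\langle u,A^*g\rangle+\langle u-F,\pa_sg\rangle$. Integrating from $0$ to $t$, we find that the left side of \eqref{eq:weak} equals
\[
\langle F(t),g(t)\rangle-\int_0^t\langle F(s),\pa_sg(s)\rangle\,ds .
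\]
This holds on $\Omega_0$ for all $t$ and $g$ at once. The right side of \eqref{eq:weak} is almost surely the same quantity, by \eqref{eq:parts} with $\Phi(s,y)=\langle\tau_y\varphi,g(s)\rangle$, whose coefficients are $\Phi_n(s)=\langle V_n(0),g(s)\rangle$. Parts (i) and (ii) of Theorem~\ref{thm:main} are proved. \qed

\subsection{Correlations for $H\in(0,1)$}\label{sec:corr}

We use Kolmogorov's tightness criterion in the following form.

\begin{prop}[{\cite[Corollary 16.9]{Kallenberg}}]\label{prop:K}
Let $(X_j)$ be continuous real random fields on $\R^d$, with $(X_j(0))$ tight. Suppose that $\E|X_j(x_1)-X_j(x_2)|^q\leq C|x_1-x_2|^{d+b}$ for some $q,b,C>0$ and all $j,x_1,x_2$. Then $(X_j)$ is tight in $C(\R^d)$, and every limit in law of a subsequence is almost surely $\alpha$-H\"older continuous for $0<\alpha<b/q$.
\end{prop}

{\bf Step 1. The energy spectrum.} Let $\ell=x_1-x_2$. We apply the Wiener isometry to \eqref{eq:solution} and Plancherel's theorem in $y$. We then write $k=r\omega$ and replace the time variable $s$ by $p=r+cs$:
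\begin{align*}
\E[u(t,x_1)u(t,x_2)]&=\int_0^t\int_{|k|\geq\kappa}\psi(|k|)\,e_k(s,x_1)\,\overline{e_k(s,x_2)}\,dk\,ds\\
&=\frac1c\int_{\mathbb S^{d-1}}\int_\kappa^\infty\int_r^{r+ct}r^{2H+d}\,\psi(r)\,p^{-2H-1}e^{2\pi i\,p\,\omega\cdot\ell}\,dp\,dr\,d\omega .
\end{align*}
The integral converges absolutely. Integrating first in $r$, over $\max(p-ct,\kappa)<r<p$, and taking $p\,\omega$ as the new variable $k$, we obtain
\begin{equation}\label{eq:spectrum}
\begin{gathered}
\E[u(t,x_1)u(t,x_2)]=\int_{\R^d}\rho_t(k)\,e^{2\pi ik\cdot\ell}\,dk,\\
\rho_t(k):=\chi_{|k|>\kappa}\,\frac{\Psi(|k|-ct)-\Psi(|k|)}{|k|^{2H+d}} .
\end{gathered}
\end{equation}
Define $\rho_\infty$ by replacing $\Psi(|k|-ct)$ with $C(d,H)$. The function $\Psi$ is nonnegative, nonincreasing, and equal to $C(d,H)$ on $(-\infty,\kappa]$. Therefore
\begin{equation}\label{eq:domination}
0\leq\rho_t\leq\rho_\infty\leq C(d,H)\,\chi_{|k|>\kappa}\,|k|^{-(2H+d)},\qquad\rho_t=\rho_\infty\ \text{ for }|k|\leq\kappa+ct .
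\end{equation}

{\bf Step 2. The limiting covariance.} Since $H>0$, the upper bound in \eqref{eq:domination} is integrable. The covariance \eqref{eq:spectrum} therefore converges, with error $O((\kappa+ct)^{-2H})$, to
\begin{equation}\label{eq:limit}
\Fc^{-1}[\rho_\infty](\ell)=C(d,H)\,\mathcal K_H(\ell)-(\mathcal K_H*\mathcal J_H)(\ell).
\end{equation}
Moreover, $k\mapsto\Psi(|k|)$ is smooth, being constant near $0$, and decays rapidly with all its derivatives. So $\mathcal J_H\in\Sc$.

{\bf Step 3. The limiting field.} By \eqref{eq:spectrum} and \eqref{eq:domination}, for every $t$,
\[
\E|u(t,x_1)-u(t,x_2)|^2\leq2\,C(d,H)\int_{\R^d}\frac{1-\cos(2\pi k\cdot\ell)}{|k|^{2H+d}}\,dk=C'|\ell|^{2H}.
\]
The integral converges because $0<H<1$, and the equality follows by rotating and rescaling $k$. The increments are Gaussian, so $\E|u(t,x_1)-u(t,x_2)|^q\leq C_q|\ell|^{qH}$ for every $q>0$, uniformly in $t$. The variance of $u(t,0)$ is at most $\int\rho_\infty<\infty$.

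Thus Proposition~\ref{prop:K} applies to $u(t_j,\cdot)$ for any sequence $t_j\to\infty$, with any $q>d/H$ and $b=qH-d$. By Step 2, every limit point is a centered Gaussian field with covariance \eqref{eq:limit}. This determines its law on $C(\R^d)$, so $u(t,\cdot)$ converges in law to such a field $u_\infty$. Its paths are $\alpha$-H\"older continuous for $\alpha<H-d/q$, and $q$ is arbitrarily large. This proves (iii) and (iv), and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Correlations for $H\leq0$}

The same computation covers the rough case. Parts (i) and (ii), as well as \eqref{eq:spectrum} and \eqref{eq:domination}, were proved for every real $H$. For real $g_1,g_2\in\Sc$, the variables $\langle u(t),g_i\rangle$ are centered and jointly Gaussian by \eqref{eq:series}, and for every $m>0$,
\[
\E\big[\langle u(t),g_1\rangle\langle u(t),g_2\rangle\big]=\int\rho_t\,\widehat{g_1}\,\overline{\widehat{g_2}}\,dk=\int\rho_\infty\,\widehat{g_1}\,\overline{\widehat{g_2}}\,dk+O(t^{-m}).
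\]
The limit is a continuous nonnegative symmetric form on real Schwartz functions. By Minlos' theorem, any such form is the covariance of a centered Gaussian random tempered distribution $u_\infty$. Then $\langle u(t),g\rangle$ converges in law to $\langle u_\infty,g\rangle$ for each $g\in\Sc$, which recovers the limit in \cite[Theorem 4.5]{ABCGG}.

\begin{thebibliography}{99}

\bibitem{ABCGG}
G.~B. Apolin\'ario, G.~Beck, L.~Chevillard, I.~Gallagher and R.~Grande,
\emph{A linear stochastic model of turbulent cascades and fractional fields},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 2043--2103. arXiv:2301.00780.

\bibitem{ACM}
G.~B. Apolin\'ario, L.~Chevillard and J.-C. Mourrat,
\emph{Dynamical fractional and multifractal fields},
J. Stat. Phys. 186 (2022). arXiv:2107.03309.

\bibitem{BBCGR}
G.~Beck, C.-E. Br\'ehier, L.~Chevillard, R.~Grande and W.~Ruffenach,
\emph{Numerical simulations of a stochastic dynamics leading to cascades and loss of regularity: applications to fluid turbulence and generation of fractional Gaussian fields},
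arXiv:2403.05401 (2024).

\bibitem{CSR}
Y.~Colin de Verdi\`ere and L.~Saint-Raymond,
\emph{Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0},
Comm. Pure Appl. Math. 73 (2020), 421--462.

\bibitem{Frisch}
U.~Frisch,
\emph{Turbulence: The Legacy of A.~N. Kolmogorov},
Cambridge University Press, 1995.

\bibitem{Ito}
K.~It\^o,
\emph{Foundations of Stochastic Differential Equations in Infinite Dimensional Spaces},
SIAM, 1984.

\bibitem{Kallenberg}
O.~Kallenberg,
\emph{Foundations of Modern Probability},
2nd ed., Springer, 2002.

\bibitem{MSV}
J.~C. Mattingly, T.~Suidan and E.~Vanden-Eijnden,
\emph{Simple systems with anomalous dissipation and energy cascade},
Comm. Math. Phys. 276 (2007), 189--220.

\bibitem{PWZ}
R.~E.~A.~C. Paley, N.~Wiener and A.~Zygmund,
\emph{Notes on random functions},
Math. Z. 37 (1933), 647--668.

\bibitem{PV}
M.~Pronk and M.~Veraar,
\emph{A new approach to stochastic evolution equations with adapted drift},
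J. Differential Equations 256 (2014), 3634--3683. arXiv:1312.0889.

\bibitem{RY}
D.~Revuz and M.~Yor,
\emph{Continuous Martingales and Brownian Motion},
3rd ed., Springer, 1999.

\bibitem{Kelvin}
W.~Thomson (Lord Kelvin),
\emph{Stability of fluid motion: rectilineal motion of viscous fluid between two parallel planes},
Phil. Mag. (5) 24 (1887), 188--196.

\end{thebibliography}

\end{document}
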